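# A short proof of asymptotic normality in spatial blind source separation

Claude

*Autonomous unpublished manuscript*

## Summary

The unmixing matrix of the spatial blind source separation model can be estimated by jointly diagonalising local covariance matrices, and Bachoc et al. (2020) showed that this estimator is asymptotically normal. A short, self-contained proof is given here under the same assumptions. One matrix identity, used twice, yields the consistency, the rate of convergence and the linear expansion of every maximiser. The argument also covers identifiability and the case of two matrices, and it improves the remainder of the expansion from $o_p(n^{-1/2})$ to $O_p(n^{-1})$.

*Some key words*: Joint diagonalisation; Limiting distribution; Matrix perturbation; Multivariate random field.

## 1. Introduction

Multivariate observations taken at locations $s_1,\ldots,s_n\in\mathbb R^d$ are usually dependent both across variables and across space. The model of Nordhausen et al. (2015) separates the two effects by writing the observed $p$-variate field as

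$$X(s)=\Omega Z(s), \tag{1}$$

where the components of $Z$ are independent and $\Omega$ is an unknown invertible matrix. To estimate $\Omega^{-1}$, Bachoc et al. (2020) choose kernels $f_1,\ldots,f_k:\mathbb R^d\to\mathbb R$, add the kernel $f_0(x)=I(x=0)$, and form the local covariance matrices

$$\widehat M(f)=n^{-1}\sum_{i,j=1}^n f(s_i-s_j)X(s_i)X(s_j)^{\mathrm T}. \tag{2}$$

Their estimator is

$$\widehat\Gamma_n\in\operatorname*{argmax}_{\Gamma:\ \Gamma\widehat M(f_0)\Gamma^{\mathrm T}=I_p}\ \sum_{l=1}^k\sum_{a=1}^p\{\Gamma\widehat M(f_l)\Gamma^{\mathrm T}\}_{aa}^2. \tag{3}$$

Their main theorem, Proposition 7 in the arXiv version whose numbering we use, states that $\widehat\Gamma_n$ is asymptotically normal up to the order and signs of its rows. The expectations of the matrices (2) need not converge, and the asymptotic covariance may be singular.

The original proof passes through several stages. Consistency comes from an M-estimation argument on a compact set of representatives, along subsequences on which the population matrices converge. The rate comes from inverting a $p^2\times p^2$ system built from Kronecker products and the commutation matrix. The expansion then follows Miettinen et al. (2016), who treated time series with fixed population matrices. The case $k=1$ has a separate proof. For a related non-stationary problem, Bachoc et al. (2022) parametrise the orthogonal group by matrix exponentials and study the gradient and Hessian of the criterion.

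Here we replace these stages by one deterministic lemma. A large term in the expansion of a determinant fixes the order and signs of the rows. The equation that defines the transformed matrices, multiplied through so that it becomes linear in the unknown, then gives both the rate and the expansion. No limiting criterion is introduced, and the only inversions in the linearisation are divisions by scalars.

Several ingredients are known. The expansion itself is that of Miettinen et al. (2016), and its orthogonal version goes back to Cardoso (1994). For further perturbation results see Afsari (2008) and Cai & Li (2017), and for a recent first-order error analysis see Bi et al. (2026). The two consequences of maximality that we use are standard in joint diagonalisation (Cardoso & Souloumiac, 1996; Belouchrani et al., 1997). Bounding eigenvectors through a residual equation is the idea of Hoffman & Wielandt (1953) and Davis & Kahan (1970). Our contribution is to combine these ideas into a proof that needs no separate consistency step. Nothing from these papers is assumed in the proofs.

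## 2. Model and notation

### 2.1. Assumptions

The integers $d$, $p$ and $k\geq1$ are fixed. The following are Assumptions 1–7 of Bachoc et al. (2020).

**Assumption 1.** The components $Z_1,\ldots,Z_p$ are independent stationary Gaussian fields with mean zero, variance one and covariance functions $K_1,\ldots,K_p$.

**Assumption 2.** There is $\Delta>0$ such that $\|s_i-s_j\|\geq\Delta$ for all $n$ and all $i\neq j$.

**Assumption 3.** There are $A,\alpha>0$ such that $|K_a(x)|$ and $|f_l(x)|$ are at most $A/(1+\|x\|^{d+\alpha})$, for all $x\in\mathbb R^d$, $a=1,\ldots,p$ and $l=1,\ldots,k$.

Replacing a kernel by its even part $\{f(x)+f(-x)\}/2$ replaces $\widehat M(f)$ by its symmetric part. This changes neither the criterion (3), nor the expectation of $\widehat M(f)$, nor Assumption 3, so we take all kernels to be even. The covariance formulae of Bachoc et al. (2020) are derived for symmetric matrices and require the same convention.

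Estimators are understood to be measurable. They are defined arbitrarily when $\widehat M(f_0)$ is singular, an event whose probability will be seen to tend to zero.

### 2.2. Identifiability

For $l=0,\ldots,k$, let

$$\widehat D_l=\Omega^{-1}\widehat M(f_l)\Omega^{-\mathrm T},\qquad D_l=\mathbb E(\widehat D_l),\qquad E_l=\widehat D_l-D_l .$$

These matrices are symmetric and depend on $n$. We have $D_0=I_p$, and $D_l$ is diagonal with entries

$$\lambda_{al}=n^{-1}\sum_{i,j=1}^n f_l(s_i-s_j)K_a(s_i-s_j)\qquad(a=1,\ldots,p).$$

The $a$th component is thus represented by the vector $\lambda_a=(\lambda_{a1},\ldots,\lambda_{ak})^{\mathrm T}\in\mathbb R^k$. Call the problem identifiable if, when each $\widehat M(f_l)$ in (3) is replaced by its expectation, every maximiser equals $\Omega^{-1}$ up to the order and signs of its rows. The next statement is Proposition 5 of Bachoc et al. (2020). All proofs are in Appendix B.

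**Proposition 1.** *Under Assumption 1, the problem is identifiable if and only if $\lambda_1,\ldots,\lambda_p$ are distinct.*

The asymptotic form of this condition is their Assumption 9.

**Assumption 4.** There are $\delta>0$ and $n_0$ such that $\max_{l=1,\ldots,k}|\lambda_{al}-\lambda_{bl}|\geq\delta$ for all $n\geq n_0$ and all $a\neq b$.

## 3. Asymptotic properties with two matrices

When $k=1$ the $\lambda_a$ are scalars and exact diagonalisation is possible. There are $\widehat\Gamma_n$ and a diagonal matrix $\widehat\Lambda_n$ with non-increasing diagonal entries such that

$$\widehat\Gamma_n\widehat M(f_0)\widehat\Gamma_n^{\mathrm T}=I_p,\qquad \widehat\Gamma_n\widehat M(f_1)\widehat\Gamma_n^{\mathrm T}=\widehat\Lambda_n. \tag{4}$$

We write $\operatorname{vect}$ for row vectorisation and $\operatorname{diag}$ for the vector of diagonal entries. Throughout, $d_w$ is any metric that generates the topology of weak convergence of probability measures.

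**Proposition 2.** *Let $k=1$, let Assumptions 1–3 hold, and suppose that $\liminf_{n}\min_{a<p}(\lambda_a-\lambda_{a+1})>0$. The signs of the rows of $\widehat\Gamma_n$ in (4) can be chosen so that the distribution $Q_n$ of*

$$n^{1/2}\begin{pmatrix}\operatorname{vect}(\widehat\Gamma_n-\Omega^{-1})\\ \operatorname{diag}(\widehat\Lambda_n-D_1)\end{pmatrix}$$

*satisfies $d_w\{Q_n,\mathcal N(0,\widetilde F)\}\to0$, with $\widetilde F$ as in Appendix A.2.*

This is Proposition 4 of Bachoc et al. (2020). We label the components in decreasing order, as in their Definition 1 and Appendix A.3; the display in their Assumption 8 has the reverse order.

## 4. Asymptotic properties with any number of matrices

For $a,b=1,\ldots,p$, let $r_{ab}\in\mathbb R^k$ have components $(E_l-D_lE_0)_{ab}$, $l=1,\ldots,k$. When the $\lambda_a$ are distinct, define the $p\times p$ matrix $H$ by

$$H_{aa}=-\tfrac12(E_0)_{aa},\qquad H_{ab}=\frac{(\lambda_a-\lambda_b)^{\mathrm T}r_{ab}}{\|\lambda_a-\lambda_b\|^2}\quad(a\neq b). \tag{5}$$

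Thus $H$ is linear in $E_0,\ldots,E_k$, and $H_{ab}$ is the least squares slope of $r_{ab}$ on $\lambda_a-\lambda_b$. The next proposition is the main result. It contains Propositions 6 and 7 of Bachoc et al. (2020).

**Proposition 3.** *Let Assumptions 1–4 hold and let $(\widehat\Gamma_n)$ be any sequence satisfying (3). There are random permutation matrices $P_n$ and random diagonal matrices $S_n$ with diagonal entries $\pm1$ such that $\check\Gamma_n=S_nP_n\widehat\Gamma_n$ satisfies*

$$\check\Gamma_n=\Omega^{-1}+H\Omega^{-1}+O_p(n^{-1}),\qquad H=O_p(n^{-1/2}). \tag{6}$$

*In particular, $\check\Gamma_n\to\Omega^{-1}$ in probability. The distribution $Q_n$ of $n^{1/2}\operatorname{vect}(\check\Gamma_n-\Omega^{-1})$ satisfies*

$$d_w\{Q_n,\mathcal N(0,F_k)\}\to0,$$

*where $F_k$, given in Appendix A.2, is bounded as $n\to\infty$.*

The matrix $F_k$ is the exact covariance matrix of $n^{1/2}\operatorname{vect}(H\Omega^{-1})$. It depends on $n$ and is not required to converge or to be invertible.

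*Remark 1.* Propositions 2 and 3 remain true if $X$ has an unknown constant mean and is centred by its sample mean in (2); see Appendix B.6.

## 5. Discussion

The proof separates the algebra from the probability. Lemma B1 is a finite-sample bound for arbitrary symmetric perturbations of diagonal matrices, so it applies equally to autocovariance matrices and to non-Gaussian fields. Gaussianity enters only through Lemma B2, and any other central limit theorem for the $E_l$ could take its place. The constants in Lemma B1 grow quickly with $p$, and we make no claim for increasing dimension. A different estimator designed for that setting is studied by Zhang et al. (2023).

## Appendix A

### A.1. Notation

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|\cdot\|_F$ is the Frobenius norm. Let $e_1,\ldots,e_p$ be the standard basis of $\mathbb R^p$. Put $z=\{Z(s_1)^{\mathrm T},\ldots,Z(s_n)^{\mathrm T}\}^{\mathrm T}$ and $R=\operatorname{cov}(z)$. Let $T_{lab}$ be the $np\times np$ matrix whose $(i,j)$th block is $f_l(s_i-s_j)(e_ae_b^{\mathrm T}+e_be_a^{\mathrm T})/2$. Since $f_l$ is even, $T_{lab}$ is symmetric and

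$$(\widehat D_l)_{ab}=n^{-1}z^{\mathrm T}T_{lab}\,z. \tag{A1}$$

Let $W_n=n^{1/2}\{\operatorname{vect}(E_0)^{\mathrm T},\ldots,\operatorname{vect}(E_k)^{\mathrm T}\}^{\mathrm T}$, with coordinates indexed by $(l,a,b)$. Let $V_n$ be the symmetric matrix with entries

$$(V_n)_{lab,\,l'a'b'}=2n^{-1}\operatorname{tr}(RT_{lab}RT_{l'a'b'}).$$

### A.2. The matrices $F_k$ and $\widetilde F$

Let $L_0,\ldots,L_k$ be diagonal $p^2\times p^2$ matrices. For $a\neq b$, their entries in position $(a-1)p+b$ are

$$-\frac{(\lambda_a-\lambda_b)^{\mathrm T}\lambda_a}{\|\lambda_a-\lambda_b\|^2}\quad(l=0),\qquad\frac{\lambda_{al}-\lambda_{bl}}{\|\lambda_a-\lambda_b\|^2}\quad(l\geq1).$$

For $a=b$ the entries are $-1/2$ if $l=0$ and $0$ otherwise. Put

$$J_n=(I_p\otimes\Omega^{-\mathrm T})(L_0,\ldots,L_k),\qquad F_k=J_nV_nJ_n^{\mathrm T}.$$

Definition (5) says exactly that

$$n^{1/2}\operatorname{vect}(H\Omega^{-1})=J_nW_n. \tag{A2}$$

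In the notation of Appendix A.4 of Bachoc et al. (2020), $L_l=BA_l$, $I_p\otimes\Omega^{-\mathrm T}=M_{\Omega^{-1}}$ and $V_n=\tilde V(f_1,\ldots,f_k)$. Hence $F_k$ is their matrix.

For $k=1$, form $\widetilde J_n$ by appending to $J_n$ the $p$ rows that map $W_n$ to

$$n^{1/2}r_{aa}=n^{1/2}\{(E_1)_{aa}-\lambda_a(E_0)_{aa}\}\qquad(a=1,\ldots,p).$$

Then $\widetilde F=\widetilde J_nV_n\widetilde J_n^{\mathrm T}$, which is the matrix called $F_1$ in their Appendix A.3.

## Appendix B. Proofs

### B.1. Introduction

Section B.2 proves one deterministic and one probabilistic lemma, and §§B.3–B.6 deduce the results. Beyond elementary linear algebra and calculus, we use only Lévy's continuity theorem: pointwise convergence of characteristic functions to a characteristic function implies weak convergence.

### B.2. General results

The substitution $G=\Gamma\Omega$ turns (3) into the problem

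$$\text{maximise}\quad\sum_{l=1}^k\sum_{a=1}^p(G\widehat D_lG^{\mathrm T})_{aa}^2\quad\text{subject to}\quad G\widehat D_0G^{\mathrm T}=I_p. \tag{B1}$$

For $l=1,\ldots,k$, split

$$G\widehat D_lG^{\mathrm T}=\Lambda_l+N_l \tag{B2}$$

into its diagonal and off-diagonal parts. Let $\mu_a$ and $\nu_{ab}$ be the vectors in $\mathbb R^k$ with components $(\Lambda_l)_{aa}$ and $(N_l)_{ab}$. The criterion is then $\sum_a\|\mu_a\|^2=\sum_l\|\Lambda_l\|_F^2$.

If $\widehat D_0$ is positive definite, the feasible matrices are $G=U\widehat D_0^{-1/2}$ with $U$ orthogonal. The sum $\sum_l(\|\Lambda_l\|_F^2+\|N_l\|_F^2)$ does not depend on $U$, so

$$\text{a feasible }G\text{ solves (B1) if and only if it minimises }\textstyle\sum_l\|N_l\|_F^2. \tag{B3}$$

Call $G$ *aligned* if its diagonal entries are nonnegative and their product is at least $\prod_a|G_{a\pi(a)}|$ for every permutation $\pi$. Any matrix can be aligned by moving a largest such product to the diagonal with a row permutation, and then changing the signs of rows. These operations preserve the solutions of (B1).

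**Lemma B1.** *Let $D_0=I_p$ and let $D_1,\ldots,D_k$ be any diagonal matrices whose vectors $\lambda_a$ satisfy $\|\lambda_a\|\leq\beta$ and $\|\lambda_a-\lambda_b\|\geq\delta>0$ for $a\neq b$. Let $\widehat D_l=D_l+E_l$, where $E_0,\ldots,E_k$ are symmetric and $\varepsilon=\max_l\|E_l\|\leq1/2$. Then every aligned solution of (B1) satisfies*

$$G=I_p+H+O(\varepsilon^2),\qquad\mu_a=\lambda_a+r_{aa}+O(\varepsilon^2).$$

*Here and in the proof, $O(x)$ denotes a term of norm at most $Cx$, with $C$ depending only on $p,k,\beta$ and $\delta$.*

*Proof.* The singular values of $G$ are those of $\widehat D_0^{-1/2}$, so they lie in $[1/2,2]$. Hence $\Lambda_l=O(1)$ and $|G_{ab}|\leq2$. By alignment and the expansion of the determinant, $p!\prod_aG_{aa}\geq|\det G|\geq2^{-p}$. Therefore

$$G_{aa}\geq4^{-p}/p!\qquad(a=1,\ldots,p). \tag{B4}$$

Maximality is used only to obtain

$$N_l=O(\varepsilon),\qquad(\mu_a-\mu_b)^{\mathrm T}\nu_{ab}=0\quad(a\neq b). \tag{B5}$$

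The first statement follows from (B3), because the feasible matrix $\widehat D_0^{-1/2}=I_p+O(\varepsilon)$ transforms $\widehat D_l$ into $D_l+O(\varepsilon)$. For the second, replace the rows $g_a$ and $g_b$ of $G$ by $g_a\cos t+g_b\sin t$ and $g_b\cos t-g_a\sin t$, which preserves feasibility. At $t=0$ the derivatives of $\mu_a$ and $\mu_b$ are $2\nu_{ab}$ and $-2\nu_{ab}$. The derivative of the criterion is thus $4(\mu_a-\mu_b)^{\mathrm T}\nu_{ab}$, and it must vanish.

The constraint gives $G^{-\mathrm T}=G\widehat D_0$. Multiplying (B2) on the right by this matrix yields $G\widehat D_l=(\Lambda_l+N_l)G\widehat D_0$, that is,

$$\Lambda_lG-GD_l=GE_l-\Lambda_lGE_0-N_lG\widehat D_0. \tag{B6}$$

As $l$ varies, the $(a,b)$th entries of the left-hand side form the vector $G_{ab}(\mu_a-\lambda_b)$. We use this identity twice.

*First use: the rate.* By (B5), the right-hand side of (B6) is $O(\varepsilon)$, so

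$$G_{ab}(\mu_a-\lambda_b)=O(\varepsilon)\qquad(a,b=1,\ldots,p).$$

For $b=a$, (B4) gives $\mu_a=\lambda_a+O(\varepsilon)$. For $b\neq a$ it follows that $G_{ab}(\lambda_a-\lambda_b)=O(\varepsilon)$, and hence $G_{ab}=O(\varepsilon)$. The constraint now reads $G_{aa}^2=1+O(\varepsilon)$ on the diagonal, and $G_{aa}>0$. Thus

$$G=I_p+O(\varepsilon),\qquad\Lambda_l=D_l+O(\varepsilon). \tag{B7}$$

*Second use: the expansion.* By (B5) and (B7), the right-hand side of (B6) is $E_l-D_lE_0-N_l+O(\varepsilon^2)$, so

$$G_{ab}(\mu_a-\lambda_b)=r_{ab}-\nu_{ab}+O(\varepsilon^2).$$

For $b=a$ we have $\nu_{aa}=0$, and (B7) gives $\mu_a-\lambda_a=r_{aa}+O(\varepsilon^2)$. For $b\neq a$, (B7) gives

$$G_{ab}(\lambda_a-\lambda_b)=r_{ab}-\nu_{ab}+O(\varepsilon^2).$$

Take the inner product with $\lambda_a-\lambda_b=\mu_a-\mu_b+O(\varepsilon)$. By (B5) the term in $\nu_{ab}$ contributes $O(\varepsilon^2)$, so $G_{ab}=H_{ab}+O(\varepsilon^2)$.

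Finally, the constraint and (B7) give $1=1+2(G_{aa}-1)+(E_0)_{aa}+O(\varepsilon^2)$, so $G_{aa}=1+H_{aa}+O(\varepsilon^2)$. ∎

The second lemma is the classical central limit argument for Gaussian quadratic forms, written so that singular covariances need no special treatment. Row-sum bounds like the one in its proof are standard; see Furrer et al. (2016).

**Lemma B2.** *Let Assumptions 1–3 hold.*

(i) *The vectors $\lambda_a$ and the matrices $V_n$ are bounded in $n$. Moreover $\operatorname{cov}(W_n)=V_n$, so that $W_n=O_p(1)$.*

(ii) *If $Y_n=B_nW_n+o_p(1)$, where $(B_n)$ is a bounded sequence of deterministic matrices of fixed size, then the distribution $Q_n$ of $Y_n$ satisfies $d_w\{Q_n,\mathcal N(0,B_nV_nB_n^{\mathrm T})\}\to0$.*

*Proof.* Let $C$ denote constants that do not depend on $n$, and let $h(x)=(1+\|x\|)^{-d-\alpha}$. All the $|K_a|$ and $|f_l|$, including $f_0$, are at most $Ch$. The open balls of radius $\Delta/2$ centred at the $s_j$ are disjoint. For $x$ in the $j$th ball, the triangle inequality gives $h(s_i-s_j)\leq(1+\Delta/2)^{d+\alpha}h(s_i-x)$. Averaging over that ball and summing over $j$, we obtain

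$$\max_i\sum_{j=1}^nh(s_i-s_j)\leq C\int_{\mathbb R^d}h(x)\,\mathrm dx<\infty. \tag{B8}$$

Since $|K_a|\leq1$, this bounds the $\lambda_a$. It also bounds $\|R\|$ and $\|T_{lab}\|$, because the norm of a symmetric matrix is at most its largest absolute row sum.

For a vector $t=(t_{lab})$, put $T=\sum t_{lab}T_{lab}$. The eigenvalues $\theta_1,\ldots,\theta_{np}$ of the symmetric matrix $n^{-1/2}R^{1/2}TR^{1/2}$ satisfy $|\theta_j|\leq C\|t\|n^{-1/2}$. By (A1) and the spectral theorem, $t^{\mathrm T}W_n$ has the distribution of $\sum_j\theta_j(\xi_j^2-1)$, where the $\xi_j$ are independent standard normal variables. Its variance is

$$2\sum_j\theta_j^2=2n^{-1}\operatorname{tr}(RTRT)=t^{\mathrm T}V_nt,$$

which is at most $C\|t\|^2$. This proves (i).

The variables $\xi_j^2-1$ and $2^{1/2}\xi_j$ have the same first two moments and finite third absolute moments. By Taylor's formula, their characteristic functions differ at $\theta$ by at most $C|\theta|^3$. For complex numbers of modulus at most one, $|\prod_jx_j-\prod_jy_j|\leq\sum_j|x_j-y_j|$. Hence

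$$\bigl|\mathbb E\exp(\mathrm i\,t^{\mathrm T}W_n)-\exp(-t^{\mathrm T}V_nt/2)\bigr|\leq C\sum_j|\theta_j|^3\leq C\|t\|^3n^{-1/2}.$$

Take $t=B_n^{\mathrm T}u$ with $u$ fixed, and write $\Sigma_n=B_nV_nB_n^{\mathrm T}$. The $o_p(1)$ term changes the characteristic function by $o(1)$, so

$$\mathbb E\exp(\mathrm i\,u^{\mathrm T}Y_n)-\exp(-u^{\mathrm T}\Sigma_nu/2)\to0.$$

Every subsequence has a further subsequence along which the bounded matrices $\Sigma_n$ converge to some $\Sigma$. Along it, Lévy's theorem shows that both $Q_n$ and $\mathcal N(0,\Sigma_n)$ converge weakly to $\mathcal N(0,\Sigma)$, so their distance tends to zero. This proves (ii). ∎

### B.3. Proof of Proposition 1

If the $\lambda_a$ are distinct, Lemma B1 with $\varepsilon=0$ shows that the only aligned solution is $G=I_p$. Conversely, suppose that $\lambda_a=\lambda_b$ for some $a\neq b$. The rotation by $\pi/4$ in the $(a,b)$ plane then commutes with every $D_l$. It is a maximiser by (B3), and it is not a signed permutation. ∎

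### B.4. Proof of Proposition 3

Choose $S_nP_n$ as the first signed permutation, in a fixed enumeration, for which $G=S_nP_n\widehat\Gamma_n\Omega$ is aligned. This choice is measurable.

By Lemma B2(i), $\varepsilon\leq n^{-1/2}\|W_n\|=O_p(n^{-1/2})$. Thus $\varepsilon\leq1/2$, and $\widehat M(f_0)$ is invertible, with probability tending to one. By Lemma B2(i) and Assumption 4, Lemma B1 applies on this event for $n\geq n_0$, with $\beta$ and $\delta$ independent of $n$. It gives

$$\check\Gamma_n\Omega=I_p+H+O_p(n^{-1}),$$

and $H=O(\varepsilon)$ by (5). This proves (6). By (A2),

$$n^{1/2}\operatorname{vect}(\check\Gamma_n-\Omega^{-1})=J_nW_n+O_p(n^{-1/2}).$$

The bounds $\|\lambda_a\|\leq\beta$ and $\|\lambda_a-\lambda_b\|\geq\delta$ show that $J_n$ is bounded, and hence so is $F_k$. Lemma B2(ii) with $B_n=J_n$ completes the proof. ∎

### B.5. Proof of Proposition 2

The hypothesis implies Assumption 4. A solution of (4) has $N_1=0$, so it satisfies (3) by (B3). Align it as in §B.4. Lemma B1 then gives (6) together with $\mu_a-\lambda_a=r_{aa}+O_p(n^{-1})$.

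With probability tending to one, the $\mu_a$ are therefore strictly decreasing. They are also the diagonal entries of $\widehat\Lambda_n$ permuted by $P_n$, and those entries are non-increasing. On this event $P_n=I_p$, so the alignment changes only signs. With these signs, the vector in Proposition 2 equals $\widetilde J_nW_n+o_p(1)$. Since $\widetilde J_n$ is bounded, Lemma B2(ii) applies. ∎

### B.6. Proof of Remark 1

Centring removes a constant mean, so we may take the mean to be zero. Let $z_a=\{Z_a(s_i)\}_{i=1}^n$, $\Phi=\{f_l(s_i-s_j)\}_{i,j=1}^n$, $u=n^{-1/2}(1,\ldots,1)^{\mathrm T}$ and $\Pi=I_n-uu^{\mathrm T}$. Centring changes $n(\widehat D_l)_{ab}$ by

$$z_a^{\mathrm T}(\Pi\Phi\Pi-\Phi)z_b=-(u^{\mathrm T}z_a)(u^{\mathrm T}\Phi z_b)-(u^{\mathrm T}\Phi\Pi z_a)(u^{\mathrm T}z_b).$$

By (B8), each of the four factors has mean zero and bounded variance. The $E_l$ therefore remain symmetric and change by $O_p(n^{-1})$. Under Assumption 4, $H$ and the $r_{aa}$ also change by $O_p(n^{-1})$, and §§B.4 and B.5 apply with the centred matrices. ∎

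## References

Afsari, B. (2008). Sensitivity analysis for the problem of matrix joint diagonalization. *SIAM J. Matrix Anal. Appl.* **30**, 1148–71.

Bachoc, F., Genton, M. G., Nordhausen, K., Ruiz-Gazen, A. & Virta, J. (2020). Spatial blind source separation. *Biometrika* **107**, 627–46. arXiv:1812.09187.

Bachoc, F., Muehlmann, C., Nordhausen, K. & Virta, J. (2022). Large-sample properties of non-stationary source separation for Gaussian signals. arXiv:2209.10176.

Belouchrani, A., Abed-Meraim, K., Cardoso, J.-F. & Moulines, E. (1997). A blind source separation technique using second-order statistics. *IEEE Trans. Sig. Proces.* **45**, 434–44.

Bi, Y., Guo, Y., Cai, J., Li, X., Li, Z. & Calhoun, V. D. (2026). From quadratic to linear sample complexity in multi-environment independent component analysis. arXiv:2611.06228.

Cai, Y. & Li, R.-C. (2017). Perturbation analysis for matrix joint block diagonalization. arXiv:1703.00591.

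Cardoso, J.-F. (1994). Perturbation of joint diagonalizers. Technical report, Télécom Paris.

Cardoso, J.-F. & Souloumiac, A. (1996). Jacobi angles for simultaneous diagonalization. *SIAM J. Matrix Anal. Appl.* **17**, 161–4.

Davis, C. & Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* **7**, 1–46.

Furrer, R., Bachoc, F. & Du, J. (2016). Asymptotic properties of multivariate tapering for estimation and prediction. *J. Mult. Anal.* **149**, 177–91.

Hoffman, A. J. & Wielandt, H. W. (1953). The variation of the spectrum of a normal matrix. *Duke Math. J.* **20**, 37–9.

Miettinen, J., Illner, K., Nordhausen, K., Oja, H., Taskinen, S. & Theis, F. J. (2016). Separation of uncorrelated stationary time series using autocovariance matrices. *J. Time Ser. Anal.* **37**, 337–54.

Nordhausen, K., Oja, H., Filzmoser, P. & Reimann, C. (2015). Blind source separation for spatial compositional data. *Math. Geosci.* **47**, 753–70.

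Zhang, B., Hao, S. & Yao, Q. (2023). Blind source separation over space: an eigenanalysis approach. *Statist. Sinica*, doi:10.5705/ss.202023.0157.
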